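\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\defi}{\mathrm{def}}
\newcommand{\sr}{s_{\mathrm{red}}}
\newcommand{\sbl}{s_{\mathrm{blue}}}

\title{Scalable Fair Clustering by Bottom-up Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fair $k$-median problem, red and blue points in $\R^d$ must be clustered
so that in no cluster does one color outnumber the other by more than a factor
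of $r/b$. \citet{backurs} showed that an $\alpha$-approximation algorithm for
ordinary $k$-median yields an $O_{r,b}(d\log n+\alpha)$-approximation for the
fair problem, using $O(dn\log n)$ additional time.

We give a short, self-contained proof of this theorem. The algorithm applies one
greedy rule to the cells of a randomly shifted grid, from the finest scale to
the coarsest, and the cost of each scale is bounded separately by counting. The
proof also lowers the approximation factor from $O(r^8d\log n+r\alpha)$ to
$O(r^2d\log n)+\alpha$.
\end{abstract}

\section{Introduction}

When a clustering is used to make decisions about people, it is natural to ask
that every cluster represent each protected group adequately. \citet{ckl}
formalized this requirement for two groups and proposed to meet it in two
phases: partition the input into small balanced sets, called \emph{fairlets},
and then cluster the fairlets with an ordinary algorithm. \citet{backurs} made
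the first phase run in nearly linear time for Euclidean inputs. In this paper we
reprove their result with a simpler algorithm and analysis.

We first fix notation. Let $P$ be a collection of $n$ red and blue points in
$\R^d$, where several points may share a location, and let $1\le b\le r$ be
integers. A set with $x$ red and $y$ blue points is \emph{balanced} if
$bx\le ry$ and $by\le rx$. An \emph{assignment} is a map $\phi\colon P\to\R^d$
sending each point to its center, and
$\cost(\phi):=\sum_{p\in P}\|p-\phi(p)\|$, where the norm is Euclidean. The
assignment is \emph{fair} if every cluster $\phi^{-1}(c)$ is balanced. The
$k$-median problem asks for a cheapest assignment with at most $k$ centers. The
$(r,b)$-fair $k$-median problem asks for a cheapest fair one, whose cost we
denote by $\OPT$. It is feasible exactly when $P$ is balanced.

\begin{theorem}\label{thm:main}
Suppose that $k$-median on $n$ points of $\R^d$ can be $\alpha$-approximated in
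time $T(n,d,k)$. There is a randomized algorithm that, given $(r,b)$ and a
balanced $P\subseteq\R^d$ of aspect ratio $n^{O(1)}$, runs in time
$O(dn\log n+T(n,d,k))$ and always returns an $(r,b)$-fair $k$-median solution.
Its expected cost is at most $\bigl(O(r^2d\log n)+\alpha\bigr)\cdot\OPT$. The
hidden constants do not depend on $r$ or $b$.
\end{theorem}

This implies Theorem~1.1 of \citet{backurs}, which also assumes polynomial
aspect ratio (their Section~2) and also bounds the cost in expectation (their
Theorem~3.3). The factor given by their Theorems~3.3 and~3.4 is
$O(r^8d\log n+r\alpha)$.

\paragraph{Related work.}
Tree embeddings have since been used for fair $k$-median with many groups.
\citet{dai} obtain an $O(\log k)$-approximation in time $n^{O(\ell)}$ for $\ell$
groups, and \citet{vakilian} obtains this factor in polynomial time for pairwise
balance constraints. Both choose the centers first and then run a dynamic
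program on a tree. They do not give Theorem~\ref{thm:main}, since they do not
run in nearly linear time and $\alpha$ multiplies the logarithm in their bounds.

Several of our ingredients come from earlier work. The two phases are those of
\citet{ckl}, and Claim~\ref{clm:pack} is a variant of their Lemma~3; its
interval argument also resembles the additive ``windows'' of \citet{vakilian}.
From \citet{backurs} we take the shifted grids, the use of a cell's imbalance as
a lower bound, and the observation that $b$ fairlets with slack can together
absorb one more point (their Section~4.1 and Claim~A.1). For $r=b=1$ our first
phase is the classical greedy matching on a quadtree, and its analysis is the
one familiar from Earth Mover's Distance \citep{charikar,indyk,chen}. Our second
phase picks representatives at random; \citet{bohm} use a related averaging
argument over a random color. None of these results is used as a black box.

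\paragraph{Our techniques.}
The algorithm of \citet{backurs} works from the root of a tree downward. At each
node, a three-stage routine approximates the least number of points that must be
withdrawn from the subtrees. Withdrawing points alters the subproblems, so the
proof must also compare their optima before and after the withdrawal. An
induction, on a tree whose scales differ by a factor of $\Theta((r+b)^5)$, then
keeps these losses from compounding.

We work upward instead, and allow fairlets to be taken apart again. A cell
inherits fairlets and some \emph{free} points from its subcells. It dissolves
$O_{r,b}(1)$ fairlets per free point and regroups. Afterwards, the number of
free points is bounded by the imbalance of the \emph{original} points in the
cell, whatever choices were made before. Thus no loss passes from one scale to
the next, and each scale can be charged directly to the optimum. We need no tree
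metric, no auxiliary optimization problem and no inductive cost bound.

\section{Preliminaries}

Throughout, $t:=r/b\ge1$.

\begin{definition}[Fairlet Decomposition]
A \emph{fairlet} is a nonempty balanced set of at most $r+b$ points. A
\emph{fairlet decomposition} is a partition $Q$ of $P$ into fairlets. Its
\emph{width} is $W(Q):=\sum_{D\in Q}|D|\cdot\diam(D)$.
\end{definition}

\begin{definition}[Surplus and Deficiency]
For a set $S$ with $x$ red and $y$ blue points, let
\[
\sr(S):=x-ty,\qquad \sbl(S):=y-tx,\qquad
\defi(S):=\max\{0,\lceil\sr(S)\rceil,\lceil\sbl(S)\rceil\}.
\]
\end{definition}

The two surpluses $\sr$ and $\sbl$ are integer multiples of $1/b$ and are
additive over disjoint unions. A set is balanced if and only if neither surplus
is positive, that is, if and only if its deficiency $\defi$ is zero. In
particular, disjoint unions of balanced sets are balanced.

\paragraph{Normalization.}
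We use unit-cost real arithmetic and uniform random reals. We are given a bound
$\Delta=n^{O(1)}$ on the aspect ratio, the ratio of the largest to the smallest
nonzero distance in $P$. (If all points coincide, the problem is trivial.) Fix
$p_0\in P$ and rescale so that $\max_{p\in P}\|p-p_0\|=2\Delta$. The diameter is
then between $2\Delta$ and $4\Delta$, so distinct locations are at distance at
least $2$. After a translation, $P\subseteq[0,2^{L-1})^d$ for
$L:=\lceil\log_2\Delta\rceil+4=O(\log n)$. This takes $O(dn)$ time.

\section{High-level Description of the Algorithm}

\paragraph{Preprocessing phase: nested grids.}
Draw $\sigma$ uniformly from $[0,2^{L-1})^d$. For $1\le i\le L$, the
\emph{cells of level $i$} are the cubes $2^i(z+[0,1)^d)-\sigma$ with
$z\in\mathbb{Z}^d$. The cells of level $0$ are the open unit balls around the
locations of $P$, which are disjoint, together with the rest of $\R^d$.

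The cells induce nested partitions of $P$. Each part at level $0$ occupies a
single location, and the only part at level $L$ is $P$. We find level $0$ by
sorting lexicographically. We find the other levels from the top down, bisecting
the nonempty cells one coordinate at a time, in $O(dn)$ time per level. The
total time is $O(dn\log n)$.

\begin{claim}\label{clm:grid}
For $p\in P$, $q\in\R^d$ and $0\le i<L$, the probability that $p$ and $q$ lie in
different cells of level $i$ is at most $\sqrt d\,\|p-q\|/2^i$.
\end{claim}

\begin{proof}
At level $0$ they can be separated only if $\|p-q\|\ge1$. For $i\ge1$, the cell
boundaries in coordinate $j$ have spacing $2^i$ and a uniform offset, so they
separate $p$ from $q$ with probability at most $|p_j-q_j|/2^i$. Sum over $j$ and
use $\|p-q\|_1\le\sqrt d\,\|p-q\|$.
\end{proof}

\paragraph{Phase 1: building the fairlets.}
We maintain a partition of $P$ into fairlets and free points, and initially all
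points are free. There are rounds $i=0,1,\dots,L$. In round $i$, for every cell
$C$ of level $i$ that meets $P$, we run the procedure \textsc{Repair} of
Section~\ref{sec:repair} on $P\cap C$. It dissolves some of the fairlets in $C$
and forms new ones inside $C$.

\begin{theorem}\label{thm:fairlets}
Preprocessing and Phase~1 take $O(dn\log n)$ time and produce a fairlet
decomposition $Q$ of $P$. For every fixed fair assignment $\phi$, with any
number of centers,
\[
\E[W(Q)]\le 24\,r^2dL\cdot\cost(\phi).
\]
\end{theorem}

In particular, let $\phi$ send each point to the center of its fairlet in an
optimal fairlet decomposition. Then $Q$ is an $O(r^2d\log n)$-approximate
fairlet decomposition in expectation, which recovers Theorem~3.3 of
\citet{backurs} as well.

\paragraph{Phase 2: clustering the fairlets.}
From each $D\in Q$ choose a uniformly random point $c_D$. Run the $k$-median
algorithm on the $n$-point multiset $\bar P$ that has $|D|$ copies of each
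$c_D$. Among the centers to which it assigns the copies of $c_D$, let $z_D$ be
one closest to $c_D$. Assign all points of $D$ to $z_D$.

\begin{theorem}\label{thm:merge}
For every fairlet decomposition $Q$, Phase~2 takes $O(dn)+T(n,d,k)$ time and
returns a fair assignment with at most $k$ centers and expected cost at most
$W(Q)+\alpha\cdot\OPT$.
\end{theorem}

The short proof is in Appendix~\ref{sec:missing}. Theorem~\ref{thm:main} follows
from Theorem~\ref{thm:merge} and from Theorem~\ref{thm:fairlets} applied to an
optimal fair $k$-median solution $\phi$.\footnote{If each center must be a point
of its own cluster, only constants change. Moving a center to the nearest point
of its cluster at most doubles the cost. So a subroutine for that variant is a
$2\alpha$-approximation in our sense, and moving the centers of our output loses
one more factor of $2$.}

\section{Fairlet Decomposition: a Bottom-up Approach on Nested Grids}

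Theorem~\ref{thm:fairlets} rests on two lemmas. The first says that the work
done in a cell is proportional to the number of free points it inherits. The
second charges the points that remain free to a fair assignment.

\begin{lemma}\label{lem:repair}
Let $S$ be partitioned into fairlets and a set $F$ of free points. In $O(|S|)$
time, \textsc{Repair} computes a new partition of $S$ into fairlets and free
points in which
\begin{enumerate}
\item[(a)] the newly formed fairlets contain at most $3br|F|$ points in total,
and
\item[(b)] at most $\defi(S)$ points are free.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:deficiency}
For every fixed fair assignment $\phi$ and every $0\le i<L$,
\[
\E\Bigl[\sum_{C\text{ of level }i}\defi(P\cap C)\Bigr]
\le\frac{4t\sqrt d}{2^i}\cdot\cost(\phi).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fairlets}]
The partitions are nested, so every fairlet present at the start of round $i$
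lies within one cell of level $i$. Hence Lemma~\ref{lem:repair} applies, and
each round takes $O(n)$ time. Let $f_i$ be the number of free points after round
$i$. By Lemma~\ref{lem:repair}(b),
\[
f_i\le\sum_{C\text{ of level }i}\defi(P\cap C).
\]
In particular $f_L\le\defi(P)=0$, so the output is a fairlet decomposition.

Fairlets formed in round $0$ have diameter $0$. Those formed in round $i\ge1$
have diameter at most $\sqrt d\,2^i$, and by Lemma~\ref{lem:repair}(a) they
contain at most $3br f_{i-1}$ points in total. Summing over all fairlets ever
formed and using Lemma~\ref{lem:deficiency},
\[
\E[W(Q)]\le\sum_{i=1}^{L}\sqrt d\,2^i\cdot3br\cdot\E[f_{i-1}]
\le\sum_{i=1}^{L}\sqrt d\,2^i\cdot3br\cdot\frac{4t\sqrt d}{2^{i-1}}\,\cost(\phi)
=24\,r^2dL\cdot\cost(\phi).\qedhere
\]
\end{proof}

\subsection{Description of the Repair Step}\label{sec:repair}

We begin with the case in which all points are free.

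\begin{claim}\label{clm:pack}
Any set $U$ can be split in $O(|U|)$ time into fairlets and $\defi(U)$ free
points.
\end{claim}

\begin{proof}
Let $U$ have $x$ red and $y$ blue points, where by symmetry $x\ge y$. Then
$\defi(U)=\max\{0,x-\lfloor ty\rfloor\}$. Cut the blue points into blocks of
size $b$, the last of which may be smaller. A block of size $j$ forms a fairlet
with any number of red points from $j$ to $\lfloor tj\rfloor\le r$. The lower
limits add up to $y\le x$. The upper limits add up to $\lfloor ty\rfloor$,
because $tb$ is an integer. Give each block its lower limit, and then fill the
blocks to their upper limits one by one while red points remain. This places all
blue points and $\min\{x,\lfloor ty\rfloor\}$ red points.
\end{proof}

In general, existing fairlets may have to be rebuilt. For example, let
$(r,b)=(3,2)$ and take two red--blue pairs and one free red point. Neither pair
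can accept the free point, but the five points together form a fairlet.
\textsc{Repair} therefore pools the free points with fairlets that have room for
the majority color.

\begin{algorithm}[ht]
\caption{\textsc{Repair}$(S)$, where $S$ consists of fairlets and a set $F$ of
free points. If most points of $F$ are blue, exchange the roles of the colors.}
\begin{algorithmic}[1]
\STATE $U\leftarrow F$
\FORALL{fairlets $D$ in $S$}
  \STATE \textbf{if} $\sr(U)>0$ and $\sr(D)<0$ \textbf{then} dissolve $D$ and
  add its points to $U$
\ENDFOR
\STATE split $U$ into new fairlets and free points by Claim~\ref{clm:pack}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
The running time is $O(|S|)$, as we keep $\sr(U)$ in a counter. By symmetry,
assume that $F$ has at least as many red points as blue points, so that
$\sbl(F)\le0$.

(a) Initially $\sr(U)\le|F|$. Each dissolved fairlet lowers $\sr(U)$ by at least
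$1/b$, and fairlets are dissolved only while $\sr(U)>0$. So at most $b|F|$
fairlets are dissolved, and
\[
|U|\le|F|+(r+b)\,b|F|\le3br|F|.
\]

(b) By Claim~\ref{clm:pack}, it suffices to show that $\defi(U)\le\defi(S)$ when
the loop ends. Fairlets have no positive surplus, so neither surplus of $U$ ever
increases. In particular $\sbl(U)\le0$. If also $\sr(U)\le0$, then $\defi(U)=0$.
Otherwise $\sr(U)$ was positive throughout the loop, so every fairlet $D$ that
was not dissolved has $\sr(D)=0$. By additivity $\sr(U)=\sr(S)$, and hence
$\defi(U)=\lceil\sr(S)\rceil\le\defi(S)$.
\end{proof}

\subsection{Bounding the Deficiency of a Level}

\begin{proof}[Proof of Lemma~\ref{lem:deficiency}]
Fix a cell $C$ of level $i$. The set $\phi^{-1}(C)$ is a disjoint union of
clusters of $\phi$, so it is balanced. Adding or deleting one point changes each
surplus by at most $t$, and therefore changes the deficiency by at most
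$\lceil t\rceil\le2t$. Thus
\[
\defi(P\cap C)\le2t\cdot\bigl|(P\cap C)\,\triangle\,\phi^{-1}(C)\bigr|.
\]
A point $p$ belongs to two of these symmetric differences if $p$ and $\phi(p)$
lie in different cells of level $i$, and to none otherwise. So the sum of the
deficiencies is at most $4t$ times the number of points separated from their
centers. By Claim~\ref{clm:grid}, the expectation of that number is at most
$\sqrt d\,\cost(\phi)/2^i$.
\end{proof}

\appendix
\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Each output cluster is a disjoint union of fairlets and so is balanced. Writing
down $\bar P$ and selecting the centers $z_D$ takes $O(dn)$ time.

Let $\mathrm{med}(\bar P)$ be the optimal $k$-median cost of $\bar P$. For
$p\in D$ we have $\|p-z_D\|\le\diam(D)+\|c_D-z_D\|$. By the choice of $z_D$, the
sum $\sum_D|D|\,\|c_D-z_D\|$ is at most the cost of the solution computed for
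$\bar P$. Hence the output costs at most $W(Q)+\alpha\cdot\mathrm{med}(\bar P)$.

Now fix an optimal fair $k$-median solution $\phi$ for $P$. Sending all copies
of $c_D$ to $\phi(c_D)$ is a $k$-median solution for $\bar P$. Since $c_D$ is
uniform in $D$,
\[
\E[\mathrm{med}(\bar P)]\le\sum_{D\in Q}|D|\cdot\E\|c_D-\phi(c_D)\|
=\sum_{p\in P}\|p-\phi(p)\|=\OPT.\qedhere
\]
\end{proof}

\end{document}
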